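\documentclass[aps,twocolumn,prb,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\e}{\mathrm{e}}
\newcommand{\tc}{t_\mathrm{c}}
\newcommand{\Tr}{\mathrm{Tr}\,}

\begin{document}

\title{Ising criticality of the four-state Commutative Random
Permutation Glassy Potts model in three and four dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the critical theory of the four-state commutative random
permutation Potts glass by expanding around the Bethe solution. The
model has two overlaps that become critical together in mean field
theory. The loops of the lattice generate a random field that makes one
of them massive. On $M$-layer lattices this effect is of order
$M^{-1/2}$, and for $d>2$ it dominates over critical fluctuations, so
that the calculation is controlled directly in $d=3$ and $d=4$. We
compute the shift of the critical point, and find that the critical
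region coincides at large $M$ with that of the Ising spin glass with
$2M$ layers. If universality extends to the ordinary lattice, $M=1$,
this fixes the exponents in $d=4$, in agreement with the existing
simulation, and selects an ordinary transition over the
Kosterlitz-Thouless scenario in $d=3$. We also prove that the model with
unrestricted permutations has a nonzero overlap at every temperature.
\end{abstract}

\maketitle

\section{Introduction}

Potts glasses have long served as lattice models for orientational and
structural glasses. Their mean field transition changes character with
the number of states, and becomes discontinuous above four.\cite{GKS}
The simplest version, with random real couplings, tends to order
ferromagnetically at low temperature.\cite{ES} A gauge invariant
distribution of the disorder removes this tendency.\cite{NS}

Marinari, Mossa and Parisi\cite{MMP} obtained gauge invariance by placing
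a random permutation of the states on each link. We call this the Random
Permutation Potts Glass (RPPG). To monitor thermalization they also
introduced a commutative version (CRPPG), in which the permutations
commute with a fixed involution $R$. From simulations with four states
in $d=4$ they conjectured that the two models share a universality
class, and they found a behavior different from that of the Ising spin
glass. Carlucci\cite{CARLUCCI} related the mean field theory to that of
the usual Potts glass.

The most detailed study of the CRPPG is due to Fern\'andez \emph{et
al.},\cite{FER} who equilibrated lattices up to $L=16$. In $d=4$ they
found a transition at $\beta_\mathrm{c}=1.41(1)$, with $\nu=1.1(2)$ and
$\eta=-0.31(3)$, and proposed these as the exponents of a generic Potts
glass. In $d=3$ their curves for $\xi/L$ merged without visibly
crossing. They could not decide between a Kosterlitz-Thouless (KT)
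transition and a lower critical dimension slightly below three.

Later work has treated the Potts glass with real couplings, which has a
transition in $d=3$,\cite{CRUZ} and permutation models on random
graphs.\cite{KZ} It has also been stressed that finite dimensional models
without inversion symmetry acquire an overlap at high temperature and
resemble spin glasses in a field.\cite{MD,CBTT} To our knowledge the
critical theory of the CRPPG has not been identified.

In this work we identify it. We apply the field mechanism of
Refs.~\onlinecite{MD,CBTT} to one of the two overlaps of the CRPPG, and
compute its size with the $M$-layer construction of Altieri \emph{et
al.}\cite{ALT} This construction keeps the dimension, the coordination
number and the Hamiltonian fixed, and reduces to the usual lattice at
$M=1$. With $\lambda=(\e^\beta-1)/(\e^\beta+3)$, we find the critical
point at
\begin{equation}\label{main}
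(2d-1)\lambda_\mathrm{c}^2=1-\frac{A_d}{\sqrt M}+\ldots,
\end{equation}
where $A_3\simeq0.124$ and $A_4\simeq0.076$. Only the overlap that is odd
under $R$ is critical there. Throughout the critical region it obeys the
field theory of the Ising Edwards-Anderson model with $2M$ layers. The
involution $R$ therefore determines the nature of the transition.

These results come from an asymptotic expansion within the replica
method, and are not theorems. Their extension to $M=1$ in $d=3,4$ assumes
that the universality class does not depend on $M$. The two bounds in the
Appendix are rigorous and concern $M=1$. We report no new simulations.

Section~\ref{MODEL} introduces the model and its overlaps.
Section~\ref{METHODS} contains the derivation.
Sections~\ref{D3} and \ref{D4} draw the consequences in three and four
dimensions, and Section~\ref{CONC} concludes.

\section{The model}\label{MODEL}

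\subsection{Model and symmetries}

The spins $\sigma_i\in\{0,1,2,3\}$ sit on a periodic hypercubic lattice
of coordination number $z=2d$, and
\begin{equation}
H=-\sum_{\langle i,j\rangle}\delta_{\sigma_i,\Pi_{ij}(\sigma_j)} .
\end{equation}
The permutations $\Pi_{ij}=\Pi_{ji}^{-1}$ are independent and uniform in
a group $\Gamma$. For the RPPG, $\Gamma=S_4$. For the CRPPG, $\Gamma$
consists of the permutations commuting with $R:\sigma\to\sigma+2$
(mod $4$).

We place the states on the corners of a square and define
\begin{equation}
\vec S=\Big(\cos\frac{\pi\sigma}2,\sin\frac{\pi\sigma}2\Big),
\qquad \tau=(-1)^\sigma .
\end{equation}
Then $4\delta_{\sigma\sigma'}=1+\tau\tau'+2\vec S\cdot\vec S'$. The group
of the CRPPG is the group $D_4$ of the square, and $R$ acts as
$\vec S\to-\vec S$, $\tau\to\tau$. Up to a constant, the Boltzmann factor
of a link is
\begin{equation}\label{bond}
B_{ij}=1+\lambda\,\big[4\delta_{\sigma_i,\Pi_{ij}(\sigma_j)}-1\big].
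\end{equation}
Its average over $\Pi_{ij}$ is $1$. The matrix $B_{ij}/4$ preserves
constants. It permutes a function of zero mean and multiplies it by
$\lambda$.

Gauge transformations in $\Gamma$ leave the distribution of the disorder
invariant, but they change the sample. By contrast, $R$ is a symmetry of
each sample of the CRPPG. It forces $\langle\vec S_i\rangle=0$ and puts
no constraint on $\langle\tau_i\rangle$.

\subsection{Observables}\label{OBS}

Two replicas $a,b$ of the CRPPG have two gauge invariant overlaps,
\begin{equation}
q_i^{ab}=\vec S_i^a\cdot\vec S_i^b,\qquad p_i^{ab}=\tau_i^a\tau_i^b .
\end{equation}
We call them odd and even, according to their behavior when $R$ acts on
one replica. The odd one is the modified overlap of
Refs.~\onlinecite{MMP,FER}. The susceptibility
$\chi=\sum_j\overline{\langle q_iq_j\rangle}$ and the correlation length
$\xi$ refer to it. The RPPG has a single invariant overlap,
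$4\delta_{\sigma^a\sigma^b}-1=p+2q$.

On a tree all one-spin marginals are uniform. This fails as soon as there
is a cycle. Let the cycle have length $\ell$, and let $U$ be the product
of its permutations, starting from site $i$. Multiplying the matrices
(\ref{bond}) gives
\begin{equation}
\mathrm{Prob}(\sigma_i=\sigma)\propto
1+\lambda^\ell\,\big[4\delta_{\sigma,U(\sigma)}-1\big].
\end{equation}
Six elements of $D_4$ fix either all the states or none, and they give a
uniform marginal. The other two are reflections that fix two opposite
corners. They give the weight $1+\lambda^\ell\pm2\lambda^\ell\tau$. Hence
one cycle produces
\begin{equation}\label{oneloop}
\overline{\langle\tau_i\rangle^2}=\frac{\lambda^{2\ell}}{(1+\lambda^\ell)^2}.
\end{equation}

The other loops of the lattice cannot cancel this effect. We prove in the
Appendix that, for $d\ge2$, $L\ge4$ and every $\beta>0$,
\begin{equation}\label{qea}
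q_\mathrm{EA}\equiv\overline{\langle p_i+2q_i\rangle}
\ge s\,\lambda^8(1+3\lambda)^{8-16d},
\end{equation}
with $s=1$ for the CRPPG and $s=2$ for the RPPG. In the CRPPG all of
$q_\mathrm{EA}$ comes from the even overlap.

\section{Analytical methods}\label{METHODS}

\subsection{The $M$-layer lattice}

Take $M$ copies of the lattice. For each original link, reconnect its $M$
copies by an independent uniform matching between the copies of its
endpoints. Every new link receives an independent $\Pi_{ij}$. At
$M=\infty$ the graph is locally a tree with branching number $K=z-1$.
Corrections are ordered by the number of loops, each of which costs a
factor $1/M$. Near a continuous transition their leading infrared parts
are the Feynman diagrams of the corresponding Landau theory.\cite{ALT} We
write
\begin{equation}
w=\lambda^2,\qquad t=1-Kw,\qquad c=\frac{z-2}{z-1}.
\end{equation}

We need one known fact about $M=\infty$. On a tree the permutations can
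be gauged away. Reconstruction for the ferromagnetic four-state Potts
model on a $K$-ary tree is possible if and only if $K\lambda^2>1$. This
was found numerically in Ref.~\onlinecite{MM}, and proved for large
degree in Ref.~\onlinecite{MSS} and for every $K\ge2$ in
Ref.~\onlinecite{OAI}. In the cavity method the reconstruction threshold
marks the first appearance of a glassy solution.\cite{MM} The Bethe
solution is thus paramagnetic for all $t\ge0$.

\subsection{Cavity equations}

Let $\rho(\sigma^1,\ldots,\sigma^n)$ be the replicated cavity weight, and
let $\mathrm{E}_0$ be the uniform average over its arguments. On the tree
\begin{equation}\label{cav}
\rho=(T\rho)^K ,
\end{equation}
where $T$ is the disorder average of the product of $n$ matrices
$B_{ij}/4$. The normalization of (\ref{cav}) tends to one as $n\to0$.

Decompose $\rho$ into terms that involve exactly $m$ replicas and have
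zero mean in each of them. Gauge invariance excludes $m=1$, and $T$
multiplies an invariant $m$-replica term by $\lambda^m$. Thus
\begin{equation}
\rho=1+X+Y,\quad X=\sum_{a<b}\big(2Q_{ab}q^{ab}+P_{ab}p^{ab}\big),
\end{equation}
where $Y$ collects the terms with $m\ge3$. The matrices $Q$ and $P$ are
symmetric with zero diagonal. Near $t=0$ we have $K\lambda^m<1$ for
$m\ge3$. Consequently $Y=O(X^2)$, and it enters the two-replica equations
only at third order.

From $(q^{ab})^2=(1+p^{ab})/2$ and
$\mathrm{E}_0[S^\mu S^\nu]=\delta^{\mu\nu}/2$ we get
$\mathrm{E}_0[Xq^{ab}]=Q_{ab}$ and $\mathrm{E}_0[Xp^{ab}]=P_{ab}$. The
nonzero averages of three overlaps are
\begin{gather}
\mathrm{E}_0[(q^{ab})^2p^{ab}]=\tfrac12,\qquad
\mathrm{E}_0[p^{ab}p^{be}p^{ea}]=1,\nonumber\\
\mathrm{E}_0[q^{ab}q^{be}q^{ea}]=\tfrac14 .
\end{gather}
A triangle containing both $p$ and $q$ is odd in some $\vec S^a$ and
averages to zero. Therefore
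\begin{align}
\mathrm{E}_0[X^2q^{ab}]&=2(Q^2)_{ab}+2Q_{ab}P_{ab},\nonumber\\
\mathrm{E}_0[X^2p^{ab}]&=2(P^2)_{ab}+2Q_{ab}^2 .
\end{align}
We expand (\ref{cav}) to second order and use $K(K-1)w^2=c$ at $t=0$.
The result is
\begin{align}
t\,Q_{ab}&=c\,\big[(Q^2)_{ab}+Q_{ab}P_{ab}\big],\label{eqQ}\\
t\,P_{ab}&=c\,\big[(P^2)_{ab}+Q_{ab}^2\big]+h^2 .\label{eqP}
\end{align}
On the tree $h^2=0$, and both overlaps become unstable at $t=0$. We have
included $h^2$ because loops generate it. A source for $Q$ is forbidden by
$R$.

\subsection{The contribution of the loops}

Let $N_\ell$ count the closed walks of length $\ell$ from the origin of
$\mathbb Z^d$ that never backtrack, including at the closing point. Such a
walk lifts to a simple cycle of the $M$-layer lattice with probability
$1/M$, to leading order. Each cycle arises from two orientations. It uses
two of the $z$ links at the origin, so a fraction $(z-2)/z$ of the cycles
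survives in a cavity graph.

At order $1/M$ the cycles contribute separately, each by the amount
(\ref{oneloop}). A magnetization produced by a cycle elsewhere is
multiplied by exactly $\lambda$ on each link, and is already included in
the linear term of (\ref{eqP}). At $t=0$ we obtain
\begin{equation}\label{h2}
h^2=\frac{z-2}{2z}\frac{\Lambda_d}{M},\qquad
\Lambda_d=\sum_\ell\frac{N_\ell K^{-\ell}}{(1+K^{-\ell/2})^2}.
\end{equation}

To evaluate the sum, set $\epsilon(\vec k)=2\sum_\mu\cos k_\mu$ and
$\Delta=1-w\epsilon+Kw^2$. Write $\int_k$ for the average over the
Brillouin zone. The Ihara-Bass formula\cite{BASS} reads
\begin{equation}
\sum_\ell \frac{N_\ell w^\ell}{\ell}=-(d-1)\ln(1-w^2)-\int_k\ln\Delta .
\end{equation}
Applying $w\partial_w$ and setting $w=1/K$ gives
\begin{equation}\label{ihara}
\sum_\ell N_\ell K^{-\ell}=\frac{(z-2)W_d-(z-1)}{z},
\end{equation}
where $W_d=\int_k(1-\epsilon/z)^{-1}$ is the lattice Green function at
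the origin. Hence $\Lambda_d$ is finite precisely for $d>2$.

The standard values $W_3=1.51639$ and $W_4=1.23947$ give $0.1776$ and
$0.0546$ in (\ref{ihara}). We restore the denominators of (\ref{h2}) for
the two shortest lengths, using $(N_4,N_6)=(24,264)$ in $d=3$ and
$(48,912)$ in $d=4$. The remaining terms change by a fraction smaller
than $2K^{-4}$. This yields
\begin{equation}
\Lambda_3\simeq0.174,\qquad \Lambda_4\simeq0.054 .
\end{equation}

All the terms in (\ref{eqQ}) and (\ref{eqP}) are of order $1/M$ when
$t,P,Q\sim M^{-1/2}$. We work on this scale. Cubic terms are smaller by
$M^{-1/2}$. So are the $O(1/M)$ corrections to the coefficients, apart
from infrared factors that we estimate in Section~\ref{FLUCT}.

\subsection{The critical point}\label{CP}

The disordered solution has $Q=0$ and $cP_{ab}=u_0$. At $n=0$ a constant
matrix satisfies $(P^2)_{ab}=-2P_{ab}^2$, so
\begin{equation}\label{u0}
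tu_0+2u_0^2=ch^2 .
\end{equation}
Linearizing (\ref{eqQ}) gives the mass term of the odd overlap,
\begin{equation}\label{r}
r=t-u_0=\tfrac14\Big(5t-\sqrt{t^2+8ch^2}\Big).
\end{equation}
Linearizing (\ref{eqP}) gives the operator
\begin{equation}
\delta P_{ab}\mapsto t\,\delta P_{ab}
-u_0\sum_{e\ne a,b}(\delta P_{ae}+\delta P_{eb}).
\end{equation}
Its eigenvalue is $t+2u_0$ on matrices with vanishing row sums (the
replicon). On the remaining modes it is $t+4u_0$ at $n=0$.

The field thus stabilizes the even overlap and destabilizes the odd one.
The latter becomes critical at $t=u_0$, that is, at
\begin{equation}\label{tc}
\tc=\sqrt{\frac{ch^2}3}=\frac{A_d}{\sqrt M},\quad
A_d=(z-2)\sqrt{\frac{\Lambda_d}{6z(z-1)}}.
\end{equation}
This is Eq.~(\ref{main}). At this point the even mass terms are $3\tc$
and $5\tc$, and nearby
\begin{equation}\label{slope}
r\simeq\tfrac65\,(t-\tc).
\end{equation}

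Four states is the borderline between continuous and discontinuous mean
field transitions,\cite{GKS} so we must check that no jump occurs first.
Let $cQ$ and $cP$ be Parisi matrices, described by nonnegative
nondecreasing functions $v(x)$ and $u(x)$ on $[0,1]$, and take $t>0$.
Write $[f]=\int_0^1f\,dx$ and $f_1=f(1)$. The square of a Parisi matrix
corresponds to\cite{MPV}
\begin{equation}
-2[f]f(x)-\int_0^x\big(f(x)-f(y)\big)^2dy ,
\end{equation}
which equals $-f_1^2-[f^2]$ at $x=1$. Equations (\ref{eqQ}) and
(\ref{eqP}) at $x=1$ become
\begin{align}
tv_1&=u_1v_1-v_1^2-[v^2],\label{x1a}\\
tu_1&=ch^2+v_1^2-u_1^2-[u^2].\label{x1b}
\end{align}
At $x=0$, Eq.~(\ref{eqP}) gives $u(0)(t+2[u])\ge ch^2$. Since
$u(0)\le[u]$, comparison with (\ref{u0}) gives $[u]\ge u_0$, and so
$[u^2]\ge u_0^2$.

Suppose $v_1>0$. Then (\ref{x1a}) implies $u_1\ge t+v_1$, and (\ref{x1b})
implies $ch^2\ge2t^2+3tv_1+u_0^2$. Using (\ref{u0}) we conclude that
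\begin{equation}\label{nojump}
3t\,v_1\le -r\,(u_0+2t).
\end{equation}
There is therefore no ordered solution for $r\ge0$, and any ordered
solution vanishes continuously as $r\to0^-$. The argument covers one-step
solutions whose breaking point tends to one, so it also excludes an
earlier dynamical transition.

When $v=0$, subtracting the $x=0$ equation from (\ref{eqP}) gives
\begin{equation}
(t+2[u])\big(u(x)-u(0)\big)+\int_0^x\!\big(u(x)-u(y)\big)^2dy=0 .
\end{equation}
Thus $u$ is constant: the even overlap does not break replica symmetry on
its own. Finally, for overlaps much larger than $M^{-1/2}$ the source is
negligible compared with $tP$. Such a solution would belong to the
$M=\infty$ problem, which has none for $t\ge0$.

\subsection{Critical fluctuations}\label{FLUCT}

For slowly varying fields the linear cavity operator is $w$ times the
nonbacktracking matrix of $\mathbb Z^d$. Its leading eigenvalue $\zeta$
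solves $\zeta^2-\epsilon\zeta+K=0$, so that
$w\zeta\simeq1-t-Dk^2$ with $D=1/(z-2)$. With this gradient term,
Eqs.~(\ref{eqQ}) and (\ref{eqP}) are the saddle point equations of
\begin{align}
\mathcal S=\frac{Mz}{K}\!\int\! d^dx\,\Big\{&
\frac12\sum_{a\ne b}Q_{ab}(t-D\nabla^2)Q_{ab}-\frac c3\Tr Q^3\nonumber\\
+&\frac14\sum_{a\ne b}P_{ab}(t-D\nabla^2)P_{ab}-\frac c6\Tr P^3\nonumber\\
-&\frac12\sum_{a\ne b}\big(cQ_{ab}^2+h^2\big)P_{ab}\Big\}.\label{action}
\end{align}
The prefactor is fixed by the two-point function. Along a path of $\ell$
links in a tree, $\overline{\langle p_ip_j\rangle}=w^\ell$. Summing over
nonbacktracking paths gives $(1-w^2)/\Delta\simeq(z/K)/(t+Dk^2)$. The
site overlap is $z/K$ times the cavity overlap, and averaging over layers
divides the correlation by $M$. The propagator of $P$ is therefore
$K/[Mz(t+Dk^2)]$.

This gives an independent check of (\ref{h2}). The tadpole of the vertex
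$Q^2P$ at $t=0$ is
\begin{equation}
c\,\langle Q_{ab}^2\rangle=\frac{(z-2)^2}{2zM}\int_k\frac1{k^2},
\end{equation}
which is exactly the long wavelength part of (\ref{h2}) and
(\ref{ihara}). This diagram is contained in $h^2$ and is not to be
counted again.

The same steps for the $\pm J$ Ising model, with $w=\tanh^2\beta$, give
the usual cubic theory,\cite{HLC}
\begin{align}
\mathcal S_\mathrm{I}(M,t)=\frac{Mz}{K}\!\int\! d^dx\,\Big\{&
\frac14\sum_{a\ne b}Q_{ab}(t-D\nabla^2)Q_{ab}\nonumber\\
&-\frac c6\Tr Q^3\Big\}.
\end{align}
We now write $P=u_0/c+\delta P$ in (\ref{action}). The terms containing
only $Q$ add up to $\mathcal S_\mathrm{I}(2M,r)$. What remains is the
massive field $\delta P$, coupled to $Q^2$. We show that it decouples in
$d=3$ and $d=4$.

In a cubic theory with mass term $m^2$, each loop brings a factor
$g\sim M^{-1}m^{d-6}$. At the scale $m^2\sim\tc$ on which the two
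overlaps separate,
\begin{equation}\label{g}
g\sim M^{-(d-2)/4}\to0 .
\end{equation}
The separation therefore takes place while fluctuations are still weak,
which justifies Section~\ref{CP}. One-loop terms shift $\tc$ by an amount
of order $g\tc$, with an additional $\ln M$ in $d=4$.

The odd field becomes strongly coupled only in the window
\begin{equation}
|r|\lesssim r_\mathrm{G}=M^{-2/(6-d)}\ll\tc .
\end{equation}
In this window we rescale $r$ and $Q$ by $r_\mathrm{G}$, and lengths by
$r_\mathrm{G}^{-1/2}$. This removes $M$ from $\mathcal S_\mathrm{I}$.

Integrating out $\delta P$ preserves the symmetry under replica
permutations and under $R$ acting on each replica. The only quadratic and
cubic invariants are $\sum Q_{ab}^2$ and $\Tr Q^3$. Loops of $\delta P$
therefore shift the origin of $r$ and change the other coefficients of
$\mathcal S_\mathrm{I}$ by relative amounts $O(g)$. The new interactions
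start at order $Q^4/\tc$. Compared with the cubic term they have size
\begin{equation}
r_\mathrm{G}/\tc\sim
\begin{cases}M^{-1/6},& d=3,\\ M^{-1/2},& d=4,\end{cases}
\end{equation}
and they vanish in the limit. They are of the kind already present in the
lattice Ising spin glass, and bring in no new symmetry or critical field.

We arrive at our main result. For $M\to\infty$ at fixed $r/r_\mathrm{G}$,
\begin{equation}\label{equiv}
\xi(M,t)\simeq\xi_\mathrm{I}(2M,r),\quad
\chi(M,t)\simeq\tfrac12\chi_\mathrm{I}(2M,r),
\end{equation}
with $r$ given by (\ref{slope}), up to a shift of its origin. The factor
$1/2$ arises because $\chi$ equals the number of layers times
$(z/K)^2\int d^dx\,\langle Q(0)Q(x)\rangle$. The two models have the same
limiting action, so the equivalence covers the whole crossover from mean
field to critical behavior. It does not require solving the Ising model.

\subsection{The role of $R$, and small $M$}\label{SMALL}

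For the RPPG the cavity equation is restricted to $Q=P$, and the loops
give a source $h_\mathrm{R}^2\sim1/M$ to this single overlap:
\begin{equation}
tP_{ab}=c\,\big[(P^2)_{ab}+P_{ab}^2\big]+h_\mathrm{R}^2 .
\end{equation}
The difference of the equations at $x=1$ and $x=0$ is now
\begin{equation}
t\big(u_1-u(0)\big)=[u]^2-[u^2]-\big([u]-u(0)\big)^2\le0 .
\end{equation}
For $t>0$ the solution is replica symmetric, and its replicon mass term is
$t+2u-2u=t$. Nothing happens to the RPPG at the point (\ref{tc}). Its
Landau theory has a source and both cubic vertices, as for a spin glass in
a field.\cite{BR} Whether it has a transition in $d=3$ or $d=4$ is a
separate question, which we do not address.

Two further observations bear on the CRPPG at $M=1$. First, at large $d$
the cycles of length $2j$ contribute $O(d^{-j})$, so $1/d$ can replace
$1/M$ as the small parameter. The plaquettes give
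$\Lambda_d\simeq z^{-2}$, and on the ordinary hypercubic lattice
\begin{equation}
(2d-1)\lambda_\mathrm{c}^2=1-\frac1{2\sqrt6\,d}+O(d^{-2}),
\end{equation}
again with a massive even overlap.

Second, on a tree the odd response dominates for even fields of any
strength. Consider a cavity site with $\langle\tau\rangle=m$, and
linearize the message $1+\lambda(4\,\mathrm{Prob}(\sigma)-1)$ that it
sends. The two components of a small field coupled to $\vec S$ are
transmitted with factors
\begin{equation}
g_\pm=\frac{\lambda(1\pm m)}{1\pm\lambda m}.
\end{equation}
A small field coupled to $\tau$ is transmitted with the factor
$\lambda(1-m^2)/(1-\lambda^2m^2)=g_+g_-/\lambda\le\lambda$. Along a path
of $\ell$ links, let $\mathcal A$ be the $2\times2$ odd response and $a$
the even response. Then
\begin{equation}
\tfrac12\Tr\mathcal A\mathcal A^{T}\ge|\det\mathcal A|
=\lambda^\ell|a|\ge a^2 .
\end{equation}
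The even replicon thus cannot become unstable before the odd mode. This
supports, but does not prove, that the picture persists down to $M=1$.

\section{Results for the $d=3$ model}\label{D3}

In three dimensions Eq.~(\ref{tc}) gives
\begin{equation}
5\lambda_\mathrm{c}^2=1-0.124\,M^{-1/2}+O(M^{-2/3}),
\end{equation}
where the error is the width of the critical window. The even correlation
length at this point is $(D/3\tc)^{1/2}\simeq0.82\,M^{1/4}$.

By (\ref{equiv}), the choice between a KT transition and an ordinary one
is the same for the CRPPG as for the Ising spin glass. For the Ising model
it has been made numerically. Ballesteros \emph{et al.}\cite{BALL} found
strong evidence against KT behavior, and later simulations determined the
exponents of an ordinary transition.\cite{HPV,JANUS} Assuming that the
universality class is independent of $M$ in both models, the CRPPG has a
transition at finite temperature with the exponents of Table~\ref{tab}.

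This accounts for the difficulty met in Ref.~\onlinecite{FER}. With
$\nu\simeq2.56$, the critical slopes of $\xi/L$ for $L=8$ and $L=16$ differ
by a factor of only $2^{1/\nu}\simeq1.31$. Such a crossing is easily taken
for a merging. We predict that the curves for larger lattices cross at a
height approaching $0.652$, and separate again at lower temperature.

For $M=1$ the Appendix also proves that $\chi$ is bounded uniformly in $L$
for $\beta\le0.99$.

\begin{table}[b]
\begin{ruledtabular}
\begin{tabular}{lccc}
 & $d=3$, Ising & $d=4$, Ising & $d=4$, CRPPG\\
\hline
$\nu$ & $2.562(42)$ & $1.068(7)$ & $1.1(2)$\\
$\eta$ & $-0.3900(36)$ & $-0.320(13)$ & $-0.31(3)$\\
$\gamma$ & $6.1(1)$ & $2.48(2)$ & $2.5(4)$\\
$\xi^*/L$ & $0.652(3)$ & $\simeq0.44$ & $0.47(2)$\\
\end{tabular}
\end{ruledtabular}
\caption{The Ising columns are our predictions for the CRPPG. The values
and errors are those of Ref.~\onlinecite{JANUS} in $d=3$ and of
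Refs.~\onlinecite{BANOS,JK} in $d=4$, with $\gamma=\nu(2-\eta)$. The last
column is the direct measurement of Ref.~\onlinecite{FER}, which gave no
exponents in $d=3$.}\label{tab}
\end{table}

\section{Results for the $d=4$ model}\label{D4}

In four dimensions we obtain
\begin{equation}\label{tc4}
7\lambda_\mathrm{c}^2=1-0.076\,M^{-1/2}+O(M^{-1}\ln M),
\end{equation}
and an even correlation length $0.86\,M^{1/4}$. Equation (\ref{tc4})
should not be used at $M=1$. The measured $\beta_\mathrm{c}=1.41$
corresponds to $7\lambda_\mathrm{c}^2=1.33$, so there the omitted terms
dominate. They lower the critical temperature, as they do in the Ising
model. The rigorous result at $M=1$ is that $\chi$ stays bounded for
$\beta\le0.80$.

Universal quantities, on the other hand, can be compared at $M=1$, and
they test the assumption of independence of $M$. Table~\ref{tab} contains
no adjustable parameter. The measured $\nu$ and $\eta$ agree with the
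Ising values within one standard deviation, and $\xi^*/L$ within two.
Under this assumption the uncertainty on $\nu$ falls from $0.2$ to
$0.007$. The early estimate $\gamma=1.3$--$1.5$,\cite{MMP} which suggested
a difference from the Ising case, is not supported.

These exponents should not be assigned to Potts glasses in general. The
model with real couplings has the full group $S_4$ as a symmetry of each
sample, while the CRPPG has only $R$ and the RPPG has none. For the RPPG
the distinction is rigorous at $M=1$. By (\ref{qea}) and Jensen's
inequality, the non-connected susceptibility of its overlap is at least
$L^dq_\mathrm{EA}^2$ at every finite temperature. It has no phase with
vanishing overlap, whereas the odd overlap of the CRPPG has a bounded
susceptibility at high temperature.

\section{Conclusions}\label{CONC}

We have derived the critical theory of the four-state CRPPG in an
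expansion that is controlled in three and four dimensions. Loops give a
mass to the even overlap and move the transition by the amount
(\ref{tc}). The odd overlap then follows the Ising spin glass, according
to (\ref{equiv}). This explains the exponents measured in $d=4$. In $d=3$
it predicts an ordinary transition with $\nu\simeq2.56$. It also
contradicts the conjecture\cite{MMP} that the RPPG and the CRPPG are
equivalent.

We have not proved the existence of the transition, a problem that is open
for the Ising spin glass as well.\cite{PEI} The passage to $M=1$ rests on
universality, for which there is good numerical support in Ising spin
glasses,\cite{HPV,JK} though not unanimity.\cite{LC} A direct test would
be to measure the even overlap in the CRPPG. It should be nonzero above the
transition, and its connected correlations should remain much weaker at
large distance than those of the odd overlap.

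\appendix
\section*{Two rigorous bounds}

\emph{The overlap never vanishes.} We prove (\ref{qea}). Let $Z$ be the
uniform average of $\prod B_{ij}$ over the spins. Choose a plaquette
through $i$. Its sites touch $b=8d-4$ links. Let $Z_0$ be the partition
function with these sites and links removed, so that
$Z\le(1+3\lambda)^bZ_0$.

Let $U$ be the product of the permutations around the plaquette, $F$ its
number of fixed points, and $f(\sigma)=4\delta_{\sigma,U(\sigma)}-F$. Then
$\sum_\sigma f=0$ and $\frac14\sum_\sigma f^2=F(4-F)$. The mean of
$F(4-F)$ is $s=1$ in $D_4$ and $s=2$ in $S_4$.

Denote by $\mathrm{E}_b$ the average over the $b$ permutations. In
$Z\langle f(\sigma_i)\rangle$, averaging a link outside the plaquette
replaces its weight by $1$. The isolated plaquette is summed as in
Section~\ref{OBS}, and we get
\begin{equation}
\mathrm{E}_b\big[Z\langle f(\sigma_i)\rangle\big]=s\lambda^4Z_0 .
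\end{equation}
With $y(\sigma)=4\,\mathrm{Prob}(\sigma_i=\sigma)-1$ we have
$\langle f\rangle=\frac14\sum fy$ and
$\langle p_i+2q_i\rangle=\frac14\sum y^2$. The Cauchy-Schwarz inequality
gives
\begin{equation}
s\lambda^4\le(1+3\lambda)^b
\big(s\,\mathrm{E}_b\langle p_i+2q_i\rangle\big)^{1/2}.
\end{equation}
Squaring and averaging over the other links proves (\ref{qea}).

\emph{The paramagnetic phase.} Let $\theta=\tanh(\beta/2)\le1/2$, and let
$c_\ell$ count the $\ell$-step self-avoiding walks on $\mathbb Z^d$. We
prove that, for the CRPPG,
\begin{equation}\label{saw}
\chi\le1+\frac{\beta^2}2\sum_{\ell\ge1}c_\ell\,\theta^{2\ell-2}.
\end{equation}
The connective constants are below $4.76$ in $d=3$ and $6.82$ in
$d=4$,\cite{PT} so the sum converges for $\beta\le0.99$ and
$\beta\le0.80$, respectively. The proof combines vertex deletion, in the
spirit of Weitz,\cite{WEITZ} with the Efron-Stein inequality.\cite{EFS}

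For a function of one spin, let $\|\varphi\|$ be its Euclidean norm after
subtracting the mean. Put $\kappa=\e^\beta-1$. If $\mu$ and
$\mu'\propto\mu\e^\varphi$ are probability vectors, then
\begin{equation}\label{contr}
\|\ln(1+\kappa\mu')-\ln(1+\kappa\mu)\|\le\theta\|\varphi\| .
\end{equation}
To see this, interpolate linearly in $\ln\mu$. At an intermediate $\mu$
the derivative is $gx$, where $x=\varphi-\langle\varphi\rangle_\mu$,
$y=2\mu$ and $g=\theta y/(1-\theta+\theta y)$. The identity
\begin{multline}
[2\theta+(1-2\theta)y](1-\theta+\theta y)^2-y\\
=\theta(y-1)^2\big[2(1-\theta)^2+\theta(1-2\theta)y\big]
\end{multline}
shows that $g^2\le\theta^2[2\theta y+(1-2\theta)y^2]$. The matrix
$C=\mathrm{diag}\,\mu-\mu\mu^T$ annihilates constants. Its absolute row
sums are $2\mu(1-\mu)\le1/2$, so $0\le C\le1/2$. Hence both
$\sum yx^2=2\varphi^TC\varphi$ and $\sum y^2x^2=4|C\varphi|^2$ are at most
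$\|\varphi\|^2$. This proves (\ref{contr}).

Now take any finite graph $G$ with arbitrary nonrandom site fields. Fix a
site $j$ and two states $\alpha,\alpha'$. For $i\ne j$ define
\begin{equation}
\varphi_i(\sigma)=\ln\frac{Z(\sigma_i=\sigma,\sigma_j=\alpha)}
{Z(\sigma_i=\sigma,\sigma_j=\alpha')},
\end{equation}
and let $\mathcal U_G(i)$ be the supremum of $\overline{\|\varphi_i\|^2}$
over the fields.

Condition on the disorder in $G-i$. Then $\varphi_i(\sigma)$ is a function
$\Phi$ of the variables $\Pi_{li}(\sigma)$, one for each neighbor $l$ of
$i$. For each $\sigma$ these are independent and uniform, and $\Phi$ does
not depend on $\sigma$. The conditional mean of $\|\varphi_i\|^2$ is thus
at most $4\,\mathrm{Var}\,\Phi$. By the Efron-Stein inequality this is at
most the mean of $\sum_l\|\Phi_l\|^2$, where $\Phi_l$ is $\Phi$ as a
function of its $l$th argument alone.

The other arguments act as fields on $G-i$, independent of its disorder.
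For $l\ne j$, $\Phi_l$ has the form in (\ref{contr}) up to a constant, with
$\varphi=\varphi_l$ computed on $G-i$ in those fields. For $l=j$ it is
$\beta(\delta_{\cdot,\alpha}-\delta_{\cdot,\alpha'})$ plus a constant.
Therefore
\begin{equation}
\mathcal U_G(i)\le2\beta^2\,\mathbf 1_{i\sim j}
+\theta^2\!\!\sum_{l\sim i,\;l\ne j}\!\!\mathcal U_{G-i}(l).
\end{equation}
By induction $\mathcal U_G(i)\le2\beta^2\sum_\omega\theta^{2|\omega|-2}$,
where $\omega$ runs over the self-avoiding paths from $i$ to $j$.

Finally, remove the fields and take $\alpha'=R\alpha$, with $\alpha=0$ or
$1$. The two states have equal probability, at most $1/2$. The same
interpolation, with $C\le1/2$, shows that the two conditional means of
$\vec S_i$ differ by at most $\|\varphi_i\|/\sqrt2$. The vector
$\langle\vec S_iS_j^\mu\rangle$, for the axis $\mu$ containing $\alpha$,
thus has squared length at most $\|\varphi_i\|^2/8$. Since
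$\langle q_iq_j\rangle=\sum_\mu|\langle\vec S_iS_j^\mu\rangle|^2$, we get
\begin{equation}
\overline{\langle q_iq_j\rangle}\le
\frac{\beta^2}2\sum_\omega\theta^{2|\omega|-2}.
\end{equation}
Self-avoiding walks on the torus lift injectively to $\mathbb Z^d$, so
summing over $j$ gives (\ref{saw}).

\end{document}
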